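# Simpler proofs that the van Emde Boas–Kruyswijk conjecture fails in large rank and holds for large exponent

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The Davenport constant $\mathsf D(G)$ of a finite abelian group is the least $\ell$ such that every sequence of $\ell$ elements has a nonempty zero-sum subsequence. Write $\mathbb Z_n=\mathbb Z/n\mathbb Z$. Taking $n-1$ copies of each basis vector shows that $\mathsf D(\mathbb Z_n^r)\ge r(n-1)+1$. Van Emde Boas and Kruyswijk [8] conjectured equality.

Kruyswijk and Olson [6] proved equality for prime powers $n$ and for $r\le2$. Girard [5] proved $\mathsf D(\mathbb Z_n^r)\sim rn$ for fixed $r$. Pop, Rad and Ţurcaş [7] settled further cases of rank three.

Gao, Geroldinger, Wang and Zeng [4] recently proved two theorems. First, if $n=PQ$ with $P,Q>1$ coprime, then $\mathsf D(\mathbb Z_n^r)$ exceeds the conjectured value by at least $\lfloor (r-1)/(R_n-1)\rfloor$, where $R_n=9(2n+1-P-Q)$. They have a better bound when $n\equiv2\pmod 4$. Second, the conjecture holds for fixed $r$ and large $n$. We give simpler proofs of both theorems.

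**Theorem 1.** *If $n>1$ is not a prime power, then for all $r\ge1$,*
$$\mathsf D(\mathbb Z_n^r)\ge r(n-1)+1+\Big\lfloor\frac{r-1}{10(n-1)}\Big\rfloor .$$

**Theorem 2.** *For every $r$ there is $N(r)$ such that $\mathsf D(\mathbb Z_n^r)=r(n-1)+1$ for all $n>N(r)$.*

Since $P+Q\le n/2+2$, we have $10n-9<R_n$. So Theorem 1 strengthens [4, Theorem 1.1]. Theorem 2 is [4, Theorem 1.2]. As there, $N(r)$ is not explicit.

**What is new.** For Theorem 1, one cycle of identical cells, given by a single formula, replaces the arrays of operations in [4]. For Theorem 2 there are three main simplifications.

* One Fourier estimate replaces the stagewise construction of projections and the passage to their limit.
* One induction proves stability at every scale. This removes the transfer to prime-power moduli and back, and the auxiliary sequences at a second exponent [4, §§6–7].
* The exact final step follows from one identity for the Laplacian of the Johnson graph.

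**What is borrowed.** From [4] we take the ideas of permuting Chinese remainder components and of amplifying a counterexample. We also take the plan of finding a flag and finishing with a polynomial, Lemma 4, the shortest-cycle argument in Lemma 7, the nearest-point argument in Lemma 8, and the growth argument in §8.1. All are proved here.

We quote four classical results.

* **Olson [6].** $\mathsf D(\mathbb Z_q^s)=s(q-1)+1$ for prime powers $q$.
* **Alon–Dubiner [1].** For each $R$ there is $c_R$ such that any $c_Ru$ elements of $\mathbb Z_u^R$ include $u$ with sum zero.
* **Edmonds [3].** Let a finite set $J$ span $\mathbb R^m$, and let $\mathcal B\subset\mathbb R^J$ be the convex hull of the indicators of the bases in $J$. Then $\mathcal B$ is defined by $\lambda\ge0$, $\lambda(J)=m$ and $\lambda(J')\le\operatorname{rank}J'$ for $J'\subset J$. A vector $\lambda\ge0$ dominates a point of $\mathcal B$ if $\lambda(J\setminus W)\ge\operatorname{codim}W$ for all subspaces $W$.
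* **Barthe [2].** If $0\notin J$ and $\lambda$ is in the relative interior of $\mathcal B$, then some inner product satisfies $x=\sum_{v\in J}\lambda_v\langle x,v\rangle v/|v|^2$ for all $x$.

Sets of terms are sets of positions. We write $\Sigma(S)$ for the set of subsums of $S$, including the empty sum, and $g^c$ for $c$ copies of $g$.

## 2. Proof of Theorem 1

Let $a\in[2,n-1]$ be $1$ modulo $P$ and $0$ modulo $Q$, and put $b=n+1-a$. In $\mathbb Z_n$, both are non-units, and $a^2=a$, $b^2=b$, $ab=0$, $a+b=1$.

**A sequence that misses a sum.** Take a basis $B,E_i,g_i$ of $\mathbb Z_n^{2n-1}$, with $i$ running modulo $n-1$. *Cell $i$* consists of $g_i^{\,n-3}$ and the four terms
$$\begin{aligned}A_{i,1}&=g_i+aE_i,& A_{i,2}&=g_i+a(B-E_i),\\ A_{i,3}&=g_i+bE_{i+1},& A_{i,4}&=g_i+b(B-E_{i+1}).\end{aligned}$$
Let $U$ consist of all cells and all $E_i^{\,n-2}$. We claim that
$$t=B+\sum_i(g_i-E_i)\notin\Sigma(U).$$
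A representation of $t$ takes from cell $i$ either one term or all $n+1$ terms, and the latter sum to $g_i+B$. So the contribution of each cell involves at most one $E_j$. Each $E_j$ must be involved, since $n-2$ copies of $E_j$ cannot give $-E_j$. There are as many cells as vectors $E_j$. Hence either every cell $i$ involves $E_i$, or every cell $i$ involves $E_{i+1}$. The coefficient of $B$ is then a multiple of $a$ or a multiple of $b$, so it is not $1$.

**A zero-sumfree relative.** Let $\pi$ permute the $4(n-1)$ indices $j$ of the terms $A_j$ by
$$(i,2)\leftrightarrow(i,4),\qquad (i,3)\mapsto(i,1)\mapsto(i-1,3).$$
Form $W$ from $U$ by replacing each $A_j$ with $X_j=aA_j+bA_{\pi j}$. Then
$$X_{i,2}=B+g_i-aE_i-bE_{i+1},\quad X_{i,1}=E_i+ag_i+bg_{i-1},\quad X_{i,3}=X_{i,4}=g_i .$$
Inspect the coordinate $B$, then the $E_i$, then the $g_i$. Each time, exactly $n-1$ remaining terms involve that coordinate, all with coefficient $1$. So none of them occurs in a zero sum, and $W$ is zero-sumfree of length $(2n-1)(n-1)$.

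**Combining them.** Add new basis vectors $f_j,h_j$, giving rank $R=10n-9$. Put $u_j=A_j-bf_j$ and $w_j=A_j-af_j$. Replace each $X_j$ in $W$ by the block
$$h_j\cdot(h_j-u_j)^{n-a}\cdot(h_j-w_{\pi j})^{n-b},$$
which has $n$ terms and sum $X_j$. Adjoin $f_j^{\,n-2}\cdot(f_j+A_j)$ for each $j$, and one term $z=\sum_j(A_j-h_j)-t$. The resulting sequence $T$ has length $R(n-1)+1$.

A zero sum in $T$ avoiding $z$ uses each block entirely or not at all. It therefore uses no adjoined term, and it is empty because $W$ is zero-sumfree.

A zero sum containing $z$ uses exactly one term of each block. So each of $-u_j$ and $-w_j$ occurs at most once. If neither occurs, none of the $n-1$ adjoined terms involving $f_j$ is used. If both occur, all are used. In every case the total coefficient of $A_j$, including the one from $z$, is $0$ or $1$. This gives $t\in\Sigma(U)$, which is false. Thus $T$ is zero-sumfree.

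**Amplification.** Delete $f^{n-2}$ from $T$, for one $f=f_j$. Every nonempty subsum of the remainder $T'$ that lies in $\langle f\rangle$ equals $f$. So in any zero-sumfree sequence we may replace a term $x$ by $T'$, sending $f$ to $x$ and the other basis vectors to new ones. The result is zero-sumfree. Its rank has grown by $R-1$ and its length by $(R-1)(n-1)+1$.

Start from $1^{n-1}$ in $\mathbb Z_n$ and do this $\lfloor(r-1)/(R-1)\rfloor$ times. Then add $n-1$ copies of each unused basis vector. ∎

## 3. Reduction of Theorem 2 to stability

Suppose Theorem 2 fails for infinitely many $n$, and fix a nonprincipal ultrafilter on these $n$. We work in ultraproducts: objects may depend on $n$, and assertions are meant for almost all $n$. *Fixed* means independent of $n$, and *finite* now means of fixed size. We write $x\gg y$ for $y=o(x)$.

Bounded integers are fixed, and for positive $x,y$ either $x=O(y)$ or $x\gg y$. By diagonalization, a condition on an integer $K$ that holds for every fixed $K$ also holds for some $K\gg1$.

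The subgroup $\langle X\rangle$ is formed separately for each $n$. In contrast, $\mathbb ZX$ consists of the finite combinations of elements of $X$ with fixed integer coefficients. In particular, $\mathbb Z$ is a subgroup of the ultraproduct $\mathbb Z_n$. An element is *torsion* if a fixed positive integer kills it. For $x\in\mathbb Z_n$, let $\|x\|$ be the least absolute value of a representative.

Throughout, $G$ has bounded rank and $nG=0$. Thus $G[M]=\{g:Mg=0\}$ is finite for fixed $M$, and any subgroup isomorphic to $\mathbb Z_n^s$ is a direct summand.

A *flag of rank $r$* in a sequence consists of disjoint sets of terms $R_1,\dots,R_r$, called *rows*, each of size at most $n-1$, such that
$$R_j\subset e_j+\langle e_1,\dots,e_{j-1}\rangle+G[M]$$
for some $e_j\in G$ and some fixed $M$. Its *deficit* is $\max_j(n-|R_j|)$, or $1$ if $r=0$. It is *reduced* if $\langle e_1,\dots,e_r\rangle\cong\mathbb Z_n^r$ and $M=|G|/n^r$.

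**Theorem 3 (stability).** *Let $|G|=O(n^r)$ and $1\ll k\le n$. Every zero-sumfree sequence $S$ in $G$ with $|S|\ge rn-o(k)$ has a reduced flag of rank $r$ and deficit $o(k)$.*

**Proof of Theorem 2.** Let $S$ be zero-sumfree of length $r(n-1)+1$ in $\mathbb Z_n^r$. Take a reduced flag of least deficit. This deficit is bounded, since otherwise we could use it as $k$ in Theorem 3. Thus the $e_j$ form a basis, $M=1$, and $|R_j|=n-1-d_j$ with $d_j$ fixed.

We construct $p_j\in\mathbb Z_n[z_1,\dots,z_j]$ of degree at most $d_1+\dots+d_j$ such that $p_j(0)$ is a fixed nonzero integer and $p_j$ vanishes outside $\Sigma(R_1\cup\dots\cup R_j)$.

Put $p_0=1$. Given $p_{j-1}$, put $D=d_1+\dots+d_{j-1}$. Write the terms of $R_j$ as $e_j+w_i$, for $1\le i\le N=n-1-d_j$. Let $f(x,z)$ be
$$p_{j-1}\Big((z_1,\dots,z_{j-1})-\sum_i x_iw_i\Big),$$
made multilinear in $x$ by the rule $x_i^2=x_i$. Define a $\mathbb Z_n[z]$-linear operator on the monomials $x_I=\prod_{i\in I}x_i$ by
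$$\Delta x_I=s(N+1-s)\,x_I-(z_j-s+1)\sum_{i\in I}x_{I\setminus i},\qquad s=|I|.$$
On the slice $\{x\in\{0,1\}^N:\sum x_i=z_j\}$, the right side equals $\sum_{i\in I,\,l\notin I}(x_I-x_{I\setminus i}\,x_l)$. So on this slice $\Delta$ acts as $\sum_\sigma(1-\sigma)$, where $\sigma$ runs over the transpositions of coordinates. Put
$$\tilde f=\prod_{s=1}^{D}\big(s(N+1-s)-\Delta\big)f .$$
The factor with index $s$ lowers $x$-degree $s$ to at most $s-1$, and no factor raises the total degree. Hence $\tilde f$ is a polynomial in $z$ alone, of degree at most $D$.

If $z_j\in[0,N]$ and $z$ is not a subsum of $R_1\cup\dots\cup R_j$, then $f$ vanishes on the slice, so $\tilde f(z)=0$. At $z=0$ the slice is one point, so $\tilde f(0)=\pm p_{j-1}(0)\prod_{s\le D}s(d_j+s)$. Therefore $p_j=\tilde f\cdot\prod_{s=1}^{d_j}(z_j+s)$ has the required properties.

There are $1+\sum d_j>\deg p_r$ terms $u_i$ outside the rows. Taking finite differences gives
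$$0=\sum_I(-1)^{|I|}\,p_r\Big(-\sum_{i\in I}u_i\Big).$$
Since $S$ is zero-sumfree, only $I=\varnothing$ contributes. So $p_r(0)=0$, a contradiction. ∎

It remains to prove Theorem 3. We find a subgroup that contains its full share of the terms (§8), take a flag in it by induction, and show that the other terms form one more row (§7).

## 4. Selecting terms from a flag

The first lemma uses Girard's argument [5].

**Lemma 4.** *If $r\ge1$ and $S$ is zero-sumfree, there is a fixed $c\in(0,1]$ such that every subgroup containing at least $(r-\frac12)n$ terms has order at least $cn^r$.*

*Proof.* Suppose the smallest such subgroup $H$ has order $o(n^r)$. Its $r$th largest invariant factor $t$, taken to be $1$ if absent, is $o(n)$. So $n/t$ has a prime-power divisor $q\gg1$. For $u=n/q$, the group $uH$ embeds in $\mathbb Z_q^{r-1}$. Alon–Dubiner, applied in $H/uH$, gives $(r-\frac12)q-O(1)$ disjoint blocks of $u$ terms with sums in $uH$. Olson's theorem then gives a zero sum. ∎

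Let $1\le d=o(n)$ and $L=r!$. Call $x\in\mathbb Z_n$ *large* if $\|x\|\gg d$. Nonzero torsion elements are large.

Let $P$ be a nonempty set of terms, with a *type* map $\tau$ taking finitely many values in a group killed by $n$. Its fibres $P_a$ are called *classes*. We extend functions on $P$ additively to subsets. A *move* is a pair $(U,V)$ of disjoint subsets of bounded size with $\tau(U)=\tau(V)$. Its *effect* on a function $\psi:P\to\mathbb Z_n$ is $\psi(V)-\psi(U)$. The *margins* of counts $c_a$ are the numbers $c_a$ and $|P_a|-c_a$.

**Lemma 5.** *Let $N,K$ be positive integers with $NK\gg d$, and let integer counts $c_a$ have margins $\gg N$. Suppose each of at most $r$ functions $\psi_i$ has $\gg N$ disjoint moves whose effects $w$ satisfy $\|Lw\|\ge K$. Then for any $z_i\in\mathbb Z_n$ there is a nonempty $A\subset P$ with $\tau(A)=\sum c_aa$ and every $\psi_i(A)-z_i$ large.*

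*Proof.* For each $i$ choose $r$ batches of $N$ such moves, greedily keeping all moves disjoint. Each batch has a part whose total effect $w$ has $Lw$ large. Indeed, if no single move will do, add one at a time the moves whose values $Lw$ have the majority sign, until the sum reaches $\min(NK/2,n/4)$ in absolute value.

Such a $w$ has order greater than $r$ modulo the subgroup of non-large elements. Any $r$ elements of order greater than $r$ have at least $r+1$ subsums, since each new element either enlarges the set of subsums or is a period of it. So for each $i$ we have $r+1$ sets of moves whose total effects on $\psi_i$ have large pairwise differences.

Start from a set with counts $c_a$ that contains every chosen $U$ and avoids every chosen $V$. For each $i$, independently, perform one of its $r+1$ sets of moves at random, replacing each $U$ by $V$. Each $\psi_i(A)-z_i$ fails to be large with probability at most $1/(r+1)$. ∎

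Call $\psi$ *free* if it has $\gg d$ disjoint moves with $Lw\ne0$. When the margins are $\gg d$, Lemma 5 applies to free functions: take $K=1$ and let $N/d$ grow slowly.

**Lemma 6.** *Suppose all classes have size $\gg d$ and $\psi$ is not free. After deleting $O(d)$ terms, $L\psi=\phi\circ\tau$ for a homomorphism $\phi$ on $\mathbb Z\tau(P)$, the group generated by the types.*

*Proof.* In each class delete a maximal family of disjoint pairs with different values of $L\psi$. This removes $O(d)$ terms and makes $L\psi$ constant on each class. A fixed relation among the types that these constants violate would give $\gg d$ disjoint moves with $Lw\neq0$. ∎

**Lemma 7.** *Let $|G|=O(n^r)$, and let a zero-sumfree sequence have a flag of rank $r$ and deficit $O(d)$. After deleting $O(d)$ terms from the rows and changing the $e_j$, there is a digraph on $\{1,\dots,r\}$, with $i<j$ for each edge $j\to i$, such that the following hold.*

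(a) *Each term of $R_j$ equals $e_j+\sum_{j\to i}x_ie_i+f$, with $f$ in a finite set $F_j$ of torsion elements.*

(b) *Let $z\in\mathbb Z_n^r$. Call a vertex active if a path, possibly of length zero, leads to it from some $j$ with $z_j$ large. Suppose $z$ vanishes at the inactive vertices. Then for any $f_j\in\mathbb ZF_j$, the element $\sum_{j\text{ active}}(z_je_j+f_j)$ is a subsum of the active rows that uses each of them.*

(c) *After reordering the rows, the flag is reduced.*

*Proof.* (a) Treat $j=1,\dots,r$ in turn. Write each term of $R_j$ as $e_j+\sum_{i<j}x_ie_i+f$ with $f\in G[M]$. Draw $j\to i$ unless a fixed nonzero multiple of $x_i$ is constant on all but $O(d)$ terms. In that case delete the exceptions.

Now $f$ and the coordinates without edges take finitely many joint values. Delete the terms whose value occurs $O(d)$ times. Replace $e_j$ by a remaining term, which does not change $\langle e_1,\dots,e_j\rangle+G[M]$. The coordinates without edges become torsion, and we absorb them into $f$. Then $0\in F_j$, and each $f\in F_j$ occurs $\gg d$ times.

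(b) Give the terms of $R_j$ the types $(1,f)\in\mathbb Z_n\times G$. If $j\to i$, then $x_i$ is free. Otherwise Lemma 6 would make a fixed multiple of $x_i$ constant outside $O(d)$ terms.

Process the active rows downwards, subtracting the chosen coordinates from $z$. Suppose the current $z_j$ is large, and take $z_j\in[0,n-1]$. Split it into class counts $c_f$ with margins $\gg d$. Adjust each count by $O(1)$, compensating in the class $f=0$, so that $\sum c_ff=f_j$. Lemma 5 gives a selection of total type $(z_j,f_j)$ that leaves $z_i$ large whenever $j\to i$. The other lower coordinates do not change. So each active coordinate is large when its turn comes, and the inactive ones stay zero.

(c) By Lemma 4, the map $z\mapsto\sum z_je_j$ has finite kernel. The coordinates of a kernel element are torsion, hence zero or large. By (b), a nonzero kernel element would give a zero sum. So $G=\mathbb Z_n^r\oplus F$, where $|F|=M_0=|G|/n^r$ is fixed.

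Add a new edge from $j$ to $i$ whenever some element of $M_0F_j\subset\mathbb Z_n^r$ has nonzero $i$th coordinate. If the enlarged digraph is acyclic, reorder the rows so that all edges point downwards. This gives a flag with $M=M_0$.

Otherwise take a shortest directed cycle, possibly a loop. It has no chords and uses at least one new edge. For each new edge on it, from $j$ to $i$, choose $f_j\in M_0F_j$ with nonzero $i$th coordinate. Put all other $f_j=0$, and let $z=-\sum f_j$. Each coordinate of $z$ is zero or large. As there are no chords, $z$ is nonzero at the head of each new edge of the cycle. So the whole cycle is active, and (b) gives a nonempty zero sum. ∎

## 5. Lattice points in zonotopes

Let $J\subset\mathbb Z^m$ be finite, with weights $\lambda_v\ge0$. A *strict relation* consists of a nonempty $J'\subset J$ and reals $0<t_v<\lambda_v$, for $v\in J'$, with $\sum t_vv\in\mathbb ZJ'$.

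**Lemma 8.**

(a) *If $\lambda(J\setminus W)\ge\operatorname{codim}W$ for all subspaces $W$, then every translate of $\sum[0,\lambda_v]v$ meets $\mathbb ZJ$.*

(b) *If $\lambda(J)\ge m\ge1$ and all $\lambda_v<1$, there is a strict relation.*

(c) *For $m\ge1$ there is $C=C(J)>0$ with the following property. If $0<h\le1$, all $\lambda_v\le1-h$, and there is no strict relation, then $h\le C(m-\lambda(J))$.*

*Proof.* (a) By Edmonds' theorem and compactness, we may assume that $0\notin J$ and that $\lambda$ is in the relative interior of $\mathcal B$. Use Barthe's inner product. Let $y$ be any point, and let $z\in\mathbb ZJ$ be nearest to $y$. Then
$$z-y=\sum_v\lambda_v\frac{\langle z-y,v\rangle}{|v|^2}\,v .$$
Comparing $z$ with $z\pm v$ shows that each fraction lies in $[-\frac12,\frac12]$. So $z$ lies in the translate centred at $y$.

(b) Discard the vectors of weight zero, and pass to a minimal nonempty $J$ with $\lambda(J)\ge\operatorname{rank}J$. The case $J=\{0\}$ is trivial. Otherwise work in the span of $J$, and scale $\lambda$ down to get equality. Then $\lambda$ is in the relative interior of $\mathcal B$.

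Take $y=\frac12\sum\lambda_vv$. The formula in (a) writes each nearest point as $z=\sum t_vv$ with $0\le t_v\le\lambda_v$. If $t_v=0$, then $z+v$ is also nearest. If $t_v=\lambda_v$, then $z-v$ is also nearest.

Choose a nearest point and an integer representation $z=\sum b_vv$ so that $\sum|b_v|$ is least. Then $t_v=0$ implies $b_v\ge0$, and $t_v=\lambda_v$ implies $b_v\le0$. For small $\varepsilon>0$, the vector $t+\varepsilon(b-t)$ is therefore a strict relation on its support, unless $t=b=0$.

In that last case every $v\in J$ is nearest, and $2\langle y,v\rangle=|v|^2$. So $J$ spans a pointed cone, and its elements lie on distinct rays. For $v$ on an extreme ray, the representation of the nearest point $v$ forces $\lambda_v\ge1$, a contradiction.

(c) Consider the pairs $(\lambda,h)$ with $0\le h\le1$, $0\le\lambda_v\le1-h$ and no strict relation. Only finitely many subsets $J'$ and lattice points can occur in a strict relation. Each occurs on an open set of $\lambda$ described by linear inequalities. So our pairs form a finite union of compact polytopes.

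Take one of these polytopes on which $h$ is not identically zero. By (b), the affine function $m-\lambda(J)$ is positive where $h>0$, hence nonnegative throughout. For some $C$ the required inequality holds at the vertices, and so on the whole polytope. ∎

## 6. Tame quotients

From now on $G,S,k$ are as in Theorem 3, with $r\ge1$. We may assume $|S|\le rn$. A set is *substantial* if its size is not $o(k)$. A value of a function is *popular* if it is taken on a substantial set of terms.

A map $\tau$ from terms to a group is *tame of dimension $m$* if there are a finitely generated subgroup $\Lambda=\mathbb ZX$ and a homomorphism $\Lambda\to\mathbb Z^m$ with finite kernel, such that for each fixed $\varepsilon>0$ some finite subset of $\Lambda$ contains the values of all but $\varepsilon k$ terms.

The image of a term in $\mathbb Z^m$ is its *label*. Let $N_v$ be the number of terms with label $v$. For a finite set $J$ of labels, the *surplus* of a subspace $W\subset\mathbb R^m$ is
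$$s_J(W)=\sum_{v\in J\setminus W}N_v-n\operatorname{codim}W .$$

For a subgroup $H$, call $(H,m)$ a *tame pair* if $|H|=O(n^{r-m})$ and $S\to G/H$ is tame of dimension $m$. Call it *tight* if also $m\ge1$ and at most $mn+o(k)$ terms lie outside $H$.

**Lemma 9.** *Let $(H,m)$ be tame and $1\le c\le m$. Suppose there is no tight pair $(H',c)$. Then there are a finite set $J$ of popular labels and a fixed $\varepsilon>0$ with $s_J(W)\ge\varepsilon k$ for all $W$ of codimension $c$.*

*Proof.* A choice of $J,\varepsilon$ that works for $W$ also works near $W$. By compactness of the Grassmannian, it suffices to treat one fixed $W$.

Suppose $s_J(W)\le o(k)$ for all $J$. Replace $W$ by a rational subspace of the same dimension containing $W\cap\mathbb Z^m$. Let $H'/H=\langle X'\rangle$, where $X'$ is a finite generating set of the preimage of $W$ in $\Lambda$. Then $|H'/H|=O(n^{m-c})$, and the image of $\Lambda$ in $G/H'$ has torsion-free rank at most $c$. At most $cn+o(k)$ terms lie outside $H'$. So $(H',c)$ is tight. ∎

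A *relation* on a nonempty finite set $J$ of labels is a real vector $t$ with $\sum_{v\in J}t_vv\in n\mathbb ZJ$. Its *margins* are the numbers $t_v$ and $N_v-t_v$.

**Lemma 10.** *Let $J$ be a nonempty finite set of labels, and let $\varepsilon>0$ be fixed.*

(a) *If the labels in $J$ are popular and $s_J(W)\ge\varepsilon k$ for all proper subspaces $W$, there is a relation on $J$ with margins at least $\eta k$, for a fixed $\eta>0$.*

(b) *Let $m\ge1$, $\sum_JN_v\ge mn-o(k)$, and $N_v\le n-\varepsilon k$ for all $v\in J$. If $1\le d=o(k)$, some subset of $J$ carries a relation with margins $\gg d$.*

(c) *Let a relation on $J$ have margins $\gg N\ge1$. Suppose the terms with labels in $J$ are given types, with classes of size $\gg N$. Suppose the label is induced by a homomorphism with finite kernel on the group generated by the types. Then there are integer counts $c_a$ with margins $\gg N$ and $\sum c_aa=0$.*

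*Proof.* (a) For small $\eta$, Lemma 8(a) applies with $\lambda_v=(N_v-2\eta k)/n$. So $\sum[\eta k,N_v-\eta k]v$ meets $n\mathbb ZJ$.

(b) Choose $d\ll d'\ll d''\ll k$. Lemma 8(c), with $\lambda_v=\max(0,N_v-d'')/n$ and $h=\varepsilon k/n$, gives a strict relation $t$. Its lattice point is bounded, hence fixed. So this point also has a fixed positive representation $t^*$ on the same support. Take $(n-d')t+d't^*$.

(c) Split each $t_v$ among the classes with label $v$, keeping margins $\gg N$. For some integer vector $b$, the vector $t-nb$ is then a real linear dependence among the labels of the classes. Since the kernel is finite, these dependences are spanned by fixed integer vectors $u$ with $\sum u_aa=0$. Round the coefficients of these vectors to integers. This gives $c=t+O(1)$ with $\sum c_aa=n\sum b_aa=0$. ∎

## 7. A tight pair gives a flag

**Proposition 11.** *Assume Theorem 3 in ranks below $r$. If a tight pair exists, then $S$ has a reduced flag of rank $r$ and deficit $o(k)$.*

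*Proof.* Take a tight pair $(H,m)$ with $m$ least. By induction, the terms in $H$ have a flag of rank $r-m$ and deficit $d=o(k)$. Apply Lemma 7 to it. Write $G=\mathbb Z_n^{r-m}\oplus G'$, with coordinates $x_i$ in the basis $e_i$ of the first summand. The map $G'\to G/H$ has finite kernel. From now on $N_v$ counts only terms outside the rows, which changes only $N_0$. There are at least $mn-o(k)$ such terms.

*Step 1: no relation has margins $\gg d$.* Suppose one does, and consider the terms carrying its labels. As the type of a term take its $G'$-component together with its coordinates $x_i$ for $i\in I$. Choose $I$ maximal such that, after deleting $O(d)$ terms, there are finitely many types and the label map has finite kernel on the group they generate. The empty set qualifies. Delete also the classes of size $O(d)$.

Each $x_i$ with $i\notin I$ is free, since otherwise Lemma 6 would let us add $i$ to $I$. Lemmas 10(c) and 5 now give a nonempty set of terms whose sum lies in $\mathbb Z_n^{r-m}$ and has every coordinate zero or large. Lemma 7(b) completes it to a zero sum, a contradiction.

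In particular, the label $0$ is not popular.

*Step 2: there are finitely many popular labels.* Suppose not, and let $\Gamma$ be the lattice they generate. Then $u=(v-w)/3\in\Gamma$ for two distinct popular labels $v,w$. By Lemma 9 and the choice of $m$, some finite $J$ gives every nonzero proper subspace a surplus of at least $\varepsilon k$.

Let $\theta$ be a fixed positive multiple of $k$ with $4\theta\le\min(\varepsilon k,N_v,N_w)$. Enlarge $J$ so that it contains $v$ and $w$, generates $\Gamma$, and carries at least $mn-\theta/2$ terms. Remove weight $\theta$ from each of $v$ and $w$, and give weight $3\theta$ to $u$. Now every proper subspace, including $0$, has surplus at least $\theta/2$. Moreover,
$$[0,\theta]v+[0,\theta]w\supset\theta w+[0,3\theta]u .$$
So for small fixed $\eta>0$, the set $\sum_{x\in J}[\eta k,N_x-\eta k]x$ contains a translate of $n$ times a zonotope satisfying Lemma 8(a). It therefore meets $n\Gamma$, contradicting Step 1.

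*Step 3: the last row.* By Steps 1 and 2 and Lemma 10(b), some label $v\ne0$ occurs at least $n-o(k)$ times. By tightness, the line $\mathbb Rv$ has surplus at most $o(k)$ for every $J$. Lemma 9 and the choice of $m$ force $m=1$.

The $G'$-components of the terms with label $v$ differ by elements of a finite group. So up to $n-1$ of these terms form an $r$th row. Lemma 7(c) makes the flag reduced. ∎

## 8. Existence of a tight pair

**Proposition 12.** *A tight pair exists in each of the following cases:*

(i) $k=n$;

(ii) *$k=o(n)$, and $S$ has a flag of rank $r$ and deficit $O(k)$.*

Suppose there is none. By Lemma 9, each tame pair then has a finite set $J$ of popular labels and a fixed $\varepsilon\in(0,1)$ with
$$s_J(W)\ge\varepsilon k\quad\text{for all proper subspaces }W.\tag{$*$}$$
In both cases we find a zero sum.

### 8.1. Case (i)

By Lemma 4, there is a smallest subgroup containing all but $o(n)$ terms. Replace $G$ by it and discard the other terms. Now no nonzero character $\chi:G\to\mathbb Z_n$ vanishes on all but $o(n)$ terms.

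Call $\chi$ *small* if for each fixed $\gamma>0$ there is a fixed $K$ such that $\|\chi\|\le K$ on all but $\gamma n$ terms. Take as many small characters $\chi_1,\dots,\chi_m$ as possible whose popular joint values, which lie in $\mathbb Z^m$, span $\mathbb Q^m$. Their joint image has bounded index in $\mathbb Z_n^m$. So $m\le r$, and their common kernel $H$ gives a tame pair $(H,m)$. Take $J$ and $\varepsilon$ from $(*)$.

By maximality, for each small $\chi\neq0$ the popular values of $(\chi_1,\dots,\chi_m,\chi)$ lie on the graph of a fixed linear form $\ell_\chi$. This form is nonzero, and it is integral on $\Gamma=\mathbb ZJ$.

Put $\delta=\varepsilon/10$ and set aside one term $g$. Also set aside a random set $T$, containing each other term independently with probability $\delta/2$. There are $O(n^{r+1})$ pairs $(\chi,K)$. By Hoeffding's inequality, we may assume that $|T|\le\delta n$ and that $T$ contains a proportion $\delta/2$ of each set of terms $\{\|\chi\|>K\}$, up to an error of $n^{2/3}$ terms.

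**Three dense sets of subsums.** We build a set of at most $\delta n$ unused terms, one term at a time. Let $Y$ be its current set of subsums, let $y=|Y|$, and let $c$ be as in Lemma 4. While $2y\le cn^r$, put $q=\lceil(2y/c)^{1/r}\rceil\in[2,n]$.

By Lemma 4 there are unused terms $g_1,g_2,\dots$ whose orders $t_i\in[2,n]$, each taken modulo the preceding terms, have product at least $cn^r$. Put $s_i=\min(t_i,q)\ge t_i^{\log q/\log n}$. Then $\prod s_i\ge cq^r\ge2y$. Keep the shortest initial segment with product at least $2y$. Its product is at most $q^{r+1}$. Since $(s-1)/\log s$ is increasing, $\sum(s_i-1)\le(r+1)q$.

The sums $x=\sum a_ig_i$ with $0\le a_i<s_i$ are distinct, and $\sum_{x\in G}|Y\cap(Y+x)|=y^2$. So one of these sums has $|(Y+x)\setminus Y|\ge y/2$. This quantity is subadditive in $x$. Hence adding a suitable $g_i$ increases $y$ by at least $y/(2(r+1)q)$, and so increases $y^{1/r}$ by at least a fixed positive amount.

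Running this process three times gives disjoint sets $S_1,S_2,S_3$ of at most $\delta n$ terms each, with $|\Sigma(S_j)|\ge\rho|G|$ for a fixed $\rho>0$. Let $\mu_j$ be the uniform probability measure on $\Sigma(S_j)$. By Parseval's identity, $\sum_\chi|\hat\mu_j(\chi)|^2\le1/\rho$. So
$$\Xi=\{\chi\ne0:|\hat\mu_3(\chi)|>\rho/2\}$$
is finite.

**Damping the characters in $\Xi$.** Suppose $\chi\in\Xi$ is not small. Then for some $K\gg1$, a substantial part of $T$ has $\|\chi\|>K$. Any $\lceil n/K\rceil$ such terms have a subsum $x$ with $\|\chi(x)\|\ge n/4$: take one term, or add terms of the majority sign. Including this subsum with probability $\frac12$ gives a Fourier coefficient of modulus at most $2^{-1/2}$ at $\chi$. It uses only $o(n)$ terms. We can therefore repeat this any fixed number of times on disjoint terms, for each such $\chi$.

For the small $\chi\in\Xi$, use the remaining terms with labels in $J$. Discard the $o(n)$ terms on which some such $\chi$ differs from $\ell_\chi$ of the label. All surpluses are still nonnegative. By Lemma 8(a) and rounding, each $w\in\Gamma/n\Gamma$ is within $O(1)$ of the label sum of some set of these terms. Choose $w$ uniformly at random. Since $\ell_\chi$ induces a nontrivial character of $\Gamma/n\Gamma$, the resulting random subsum has Fourier coefficient $o(1)$ at $\chi$.

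Adding these independent random subsums gives a probability measure $\nu$ with $|\hat\nu|\le\rho/2$ on $\Xi$. Therefore
$$\sum_{\chi\ne0}|\hat\mu_1\hat\mu_2\hat\mu_3\hat\nu|\le\frac\rho2\sum_\chi|\hat\mu_1\hat\mu_2|\le\frac12 .$$
So $\mu_1*\mu_2*\mu_3*\nu$ is positive everywhere, in particular at $-g$. This gives a zero sum containing $g$.

### 8.2. Case (ii)

Apply Lemma 7 with $d=k$. Write $G=\mathbb Z_n^r\oplus F$, with coordinates $x_i$ in the basis $e_i$. Choose $I\subset\{1,\dots,r\}$ maximal such that no edge enters $I$ from outside and $(H,|I|)$ is tame, where $H=\langle e_j:j\notin I\rangle$. The empty set qualifies.

Let $\tau$ be reduction modulo $H$. The rows $R_j$ with $j\notin I$ have torsion images, hence label $0$. Let $P$ consist of all other terms, and count labels within $P$. This does not affect $(*)$. Call $i\notin I$ a *source* if it receives no edge from outside $I$.

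**Claim.** *For each source $i$ there is $K\gg1$ such that finitely many popular $\tau$-classes of $P$ contain a substantial family of disjoint moves whose effects $w$ on $x_i$ satisfy $\|Lw\|\ge K$.*

Suppose not. Fix a popular value $a$ and a small $\gamma>0$. By diagonalization, for some fixed $K$ the class of $a$ has fewer than $\gamma k$ disjoint pairs whose values of $Lx_i$ are at distance at least $K$. So on all but $2\gamma k$ terms of this class, $Lx_i$ lies in a finite subset of one coset $\phi(a)\in\mathbb Z_n/\mathbb Z$. This coset does not depend on the small $\gamma$.

The map $\phi$ respects every fixed relation among popular values, since a violated relation would supply the moves in the claim. So $\phi$ extends to a homomorphism on the group these values generate. The group
$$\{(a,x):Lx\in\phi(a)\}$$
is finitely generated, has torsion-free rank at most $|I|+1$, and contains $(0,1)$. On the rows outside $I$, the map $(\tau,x_i)$ takes finitely many values, each equal to $0$ or $(0,1)$ up to torsion. Hence $(\tau,x_i)$ is tame of dimension $|I|+1$ on $S$. So $I\cup\{i\}$ qualifies, contradicting maximality. This proves the claim.

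Take the least $K$ over all sources, or any $K\gg1$ if there is no source. Put $N=\lceil k/\sqrt K\rceil$, so that $N\ll k\ll NK$. Enlarge $J$ in $(*)$ to include the labels of all the moves in the claim. It is nonempty, since either $I\neq\varnothing$ or there is a source. Discard the $o(k)$ terms with a label in $J$ but an unpopular $\tau$-value.

Lemmas 10(a), 10(c) and 5 give a nonempty $A\subset P$ whose sum lies in $H$ and has large coordinates at all sources. The vertices reachable from the sources are exactly those outside $I$. So Lemma 7(b) completes $A$ to a zero sum, using rows disjoint from $P$. This proves Proposition 12. ∎

## 9. Proof of Theorem 3

We use induction on $r$, the case $r=0$ being trivial. Propositions 12(i) and 11, at scale $n$, give a reduced flag of deficit $o(n)$. Let $d$ be the least deficit of a reduced flag of rank $r$.

Suppose $d$ is not $o(k)$. Then $1\ll d\ll n$ and $|S|\ge rn-o(d)$. Propositions 12(ii) and 11, at scale $d$, give a reduced flag of deficit $o(d)$, a contradiction. This proves Theorem 3, and with it Theorem 2. ∎
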